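\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\Pbd}{P_{\mathrm{bd}}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\begin{document}
\title{Choiceless cardinals and the power sets of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming there is an elementary embedding from the universe of sets to itself, we solve the generalized continuum problem for the power sets of all sufficiently large ordinals, with size measured by surjections: if \(P(\delta)\) maps onto an ordinal \(\eta\), then it maps onto \(P(\eta)\). The same holds with \(V_{\epsilon+1}\) in place of \(P(\delta)\) for all but at most \(\lambda\) of the even ordinals \(\epsilon\geq\lambda\), where \(\lambda\) is the least rank Berkeley cardinal. This answers a question of Goldberg and strengthens his theorem that the even Lindenbaum numbers are eventually strong limit cardinals. The main tool bounds the size of an arbitrary set in terms of the action of an elementary embedding on it.
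\end{abstract}

\section{Introduction}
We work in ZF. The notation \(X\leq^* Y\) means that some partial function maps \(Y\) onto \(X\), and \(X\equiv^* Y\) means that \(X\leq^*Y\leq^*X\). The \textit{Lindenbaum number} \(\aleph^*(X)\) is the least ordinal \(\eta\) with \(\eta\nleq^* X\), and the \textit{Hartogs number} \(\aleph(X)\) is the least ordinal that does not inject into \(X\). Put \(\theta_\alpha=\sup_{x\in V_\alpha}\aleph^*(x)\), so that \(\theta_{\alpha+1}=\aleph^*(V_\alpha)\). A cardinal \(\nu\) is a \textit{strong limit} if \(\nu\nleq^*P(\eta)\) for all \(\eta<\nu\). The \textit{even} ordinals are those of the form \(\gamma+2n\) with \(\gamma\) a limit and \(n<\omega\).

A cardinal \(\lambda\) is \textit{rank Berkeley} if whenever \(\alpha<\lambda\leq\beta\), some elementary \(j:V_\beta\to V_\beta\) has \(\alpha<\crit(j)<\lambda\). Woodin and Schlutzenberg observed that a nontrivial elementary embedding from the universe to itself yields such a cardinal; see \cite{Continuum}.\footnote{A refutation of these embeddings in ZF has been announced in \cite{McCallum}. We have not verified it and make no use of it.}

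The generalized continuum problem asks how the size of \(P(\delta)\) varies with \(\delta\). ZF says almost nothing about this: Fernengel and Koepke \cite{FK} showed that \(\aleph^*(P(\delta))\) can be prescribed almost arbitrarily at all infinite cardinals at once. We show that a rank Berkeley cardinal imposes a simple law.

\begin{thm*}
Let \(\lambda\) be the least rank Berkeley cardinal.
\begin{enumerate}[(1)]
\item For all sufficiently large ordinals \(\delta\), every ordinal \(\eta\leq^*P(\delta)\) satisfies \(P(\eta)\leq^*P(\delta)\).
\item For all but at most \(\lambda\) of the even ordinals \(\epsilon\geq\lambda\), every ordinal \(\eta\leq^*V_{\epsilon+1}\) satisfies \(P(\eta)\leq^*V_{\epsilon+1}\).
\end{enumerate}
\end{thm*}

The two parts are Theorems \ref{thm:ordinals} and \ref{thm:even}. The first decides every comparison between the power sets of large ordinals: for \(\delta\leq\eta\), we have \(P(\delta)\equiv^*P(\eta)\) unless a strong limit cardinal lies in \((\delta,\eta]\), in which case \(P(\eta)\nleq^*P(\delta)\). By Cantor's theorem, (1) fails whenever \(P(\delta)\) is wellorderable, so it may be seen as a positive form of the Kunen inconsistency \cite{Kunen}. Under the Axiom of Determinacy, its conclusion holds for \(\delta=\omega\), by the Moschovakis coding lemma \cite{Moschovakis}.

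The closest earlier result is the following.
\begin{thm*}[Goldberg \cite{Continuum}]
If there is a rank Berkeley cardinal, then \(\theta_\epsilon\) is a strong limit cardinal for all sufficiently large even \(\epsilon\).
\end{thm*}
This limits the \emph{ordinals} onto which \(P(\eta)\) can be mapped. The same paper asks whether \(P(\eta)\) is itself a surjective image of \(V_{\epsilon+1}\) when \(\epsilon\) is a large even ordinal and \(\eta<\theta_{\epsilon+2}\). That conclusion was known inside \(L(V_{\lambda+1})\) under \(I_0\) \cite{SEM2}, inside similar inner models at higher levels \cite{Continuum}, and in \(V\) assuming both \(\lambda\)-dependent choice and a collection principle \cite{Even}. Part (2) answers the question with no choice assumption. It implies Goldberg's theorem, and in place of an initial segment of exceptional levels it leaves at most \(\lambda\) of them.

Goldberg's strategy is to analyze the ultrafilters derived from an embedding \(j\) and conclude that the action of \(j\) on \(P(\eta)\) is simple. An undefinability theorem, proved by Vop\v{e}nka forcing and specific to ordinals, then bounds \(\aleph^*(P(\eta))\). We keep the first half of this strategy, with a different analysis, and replace the second by a theorem about arbitrary sets (Theorem \ref{thm:covering}). It says roughly that if \(j\rest X\in j(K)\), then \(X\) is not much larger than \(K\). The reason is that the maps in \(K\) divide \(X\) into small orbits, \(j\) is onto on the set of orbits, and sets on which \(j\) is onto obey a strong collection principle.

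Goldberg also asks whether the full coding lemma holds at the even levels. Here we obtain only a partial answer. In Section \ref{section:coding} we prove the weak coding lemma outright, and the full coding lemma assuming collection for wellordered families. Apart from standard facts, the only result we use without proof is Theorem \ref{thm:GS}.

\section{Background: rank Berkeley cardinals}
From now on \(\lambda\) denotes the least rank Berkeley cardinal. Fix a natural number \(n\) larger than the complexity of all the definitions below that do not depend on \(n\). Call \(\beta\) \textit{correct} if \(V_\beta\prec_{\Sigma_n}V\). A \textit{good embedding} is an elementary \(j:V_\beta\to V_\beta\) such that \(\beta\) is correct and \(\crit(j)<\lambda\). Good embeddings fix \(\lambda\) and commute with the operations we define. Whenever we choose one, we take \(\beta\) above the ranks of the sets already under discussion.

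If \(k\) is an elementary embedding with \(k(\eta)=\eta\) and \(\alpha<\eta\), let
\[E^k_\alpha=\{A\subseteq\eta:\alpha\in k(A)\}\]
Since \(k(A)=\{\alpha<\eta:A\in E^k_\alpha\}\), these ultrafilters determine \(k\rest P(\eta)\).

\begin{lma}\label{lma:good}
Given \(\alpha<\lambda\) and finitely many ordinal definable sets, there are good embeddings of arbitrarily large \(V_\beta\) that fix these sets and have critical point above \(\alpha\).
\begin{proof}
We claim that for every limit ordinal \(\beta>\lambda\), every \(s\in\beta^{<\omega}\), and every \(\alpha<\lambda\), some elementary \(j:V_\beta\to V_\beta\) fixes \(s\) and has \(\alpha<\crit(j)<\lambda\). Otherwise the least counterexample \((\beta,s,\alpha)\) is definable in \(V_{\beta'}\) for any correct \(\beta'>\beta\). An embedding of \(V_{\beta'}\) with critical point between \(\alpha\) and \(\lambda\) then fixes the counterexample, and its restriction to \(V_\beta\) is a contradiction. The lemma follows, since each ordinal definable set is definable from ordinals in some \(V_\gamma\).
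\end{proof}
\end{lma}

\begin{lma}\label{lma:fixed}
Suppose \(j:V_\beta\to V_\beta\) is good and \(C\subseteq\beta\) is definable over \(V_\beta\) from parameters fixed by \(j\). If \(j\) fixes each element of \(C\), then \(\ot(C)\leq\crit(j)\).
\begin{proof}
Otherwise \(j\) sends the \(\crit(j)\)-th element of \(C\) to the \(j(\crit(j))\)-th.
\end{proof}
\end{lma}

Let \(\mathcal Y\) be the class of limit ordinals \(\gamma\) that are fixed by every elementary \(k:V_\beta\to V_\beta\) with \(\beta=\theta_\beta>\gamma\). Correct ordinals satisfy \(\beta=\theta_\beta\), so by Lemma \ref{lma:fixed}, \(\mathcal Y\) is a set of order type less than \(\lambda\).

The next lemma is a weak form of the existence of almost extendible cardinals \cite{Measurable}.

\begin{lma}\label{lma:extendible}
There is an ordinal \(\tau\) such that for every \(\xi\geq\tau\), there are a limit ordinal \(\beta>\xi\) and an elementary \(k:V_\beta\to V_\beta\) with \(k(\tau)>\xi\).
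\begin{proof}
Suppose not, and let \(g(\tau)\) be the least \(\xi\) witnessing the failure for \(\tau\). Define a continuous sequence \(\langle\tau_i:i\leq\lambda\rangle\) by \(\tau_0=0\) and \(\tau_{i+1}=g(\tau_i)+1\). If \(j\) is good and \(c=\crit(j)\), then \(j(\tau_c)=\tau_{j(c)}>g(\tau_c)\), contrary to the definition of \(g\).
\end{proof}
\end{lma}

\begin{thm}[Goldberg, Schlutzenberg \cite{Periodicity}]\label{thm:GS}
If \(\epsilon\) is even, then an elementary embedding from \(V_{\epsilon+1}\) to itself is determined by its restriction to \(V_\epsilon\).\qed
\end{thm}

\section{Collection}
A set \(S\) \textit{meets} a relation \(R\) if for each \(q\in\dom(R)\) there is \(s\in S\) with \((q,s)\in R\). Let \(\|R\|\) be the least \(\xi\) such that some \(S\leq^*V_\xi\) meets \(R\). For any set \(Q\), define the class
\[C_Q=\{\|R\|:R\text{ is a relation with }\dom(R)\subseteq Q\}\]
If \(Q\) injects into \(Q'\), then \(C_Q\subseteq C_{Q'}\). Let \(\mathcal X\) be the class of ordinals \(\xi\) such that for some \(Q\), we have \(\xi\in C_Q\) and \(\ot(C_Q\cap\xi)<\lambda\).

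\begin{lma}\label{lma:X}
\(\mathcal X\) is a set of cardinality at most \(\lambda\).
\begin{proof}
For \(\alpha<\lambda\), let \(\mathcal X_\alpha\) consist of those \(\xi\) such that for some \(Q\), \(\xi\in C_Q\) and \(\ot(C_Q\cap\xi)=\alpha\). Let \(k:V_\beta\to V_\beta\) be good with \(\crit(k)>\alpha\). Suppose \(\xi\in\mathcal X_\alpha\cap\beta\), and take a witness \(Q\in V_\beta\). By elementarity,
\[\ot(C_{k(Q)}\cap k(\xi))=\alpha\]
Since \(Q\) injects into \(k(Q)\), we have \(C_Q\subseteq C_{k(Q)}\). If \(k(\xi)>\xi\), the displayed set would therefore include \(C_Q\cap(\xi+1)\), which has order type \(\alpha+1\). So \(k(\xi)=\xi\).

As \(\beta\) can be arbitrarily large, Lemma \ref{lma:fixed} shows that \(\mathcal X_\alpha\) is a set of order type less than \(\lambda\). Hence \(\mathcal X=\bigcup_{\alpha<\lambda}\mathcal X_\alpha\) injects into \(\lambda\times\lambda\).
\end{proof}
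\end{lma}

The following theorem is related to the wellordered collection lemma of \cite{Measurable} and to the bound proved there on the size of sets \(Q\) with \(j(Q)=j[Q]\). We need it for sets that may not be wellorderable.

\begin{thm}\label{thm:collection}
Suppose \(j:V_\beta\to V_\beta\) is good, \(Q,R\in V_\beta\), and \(j(Q)=j[Q]\). If \(R\) is a relation with \(\dom(R)\subseteq Q\), then \(\|R\|\in\mathcal X\).
\begin{proof}
We first show that \(j\) fixes every \(\zeta\in C_Q\cap\beta\). By correctness, \(\zeta=\|R'\|\) for some \(R'\in V_\beta\) with \(\dom(R')\subseteq Q\). Since \(j(Q)=j[Q]\), the domain of \(j(R')\) is \(j[\dom(R')]\). So if \(S\subseteq\ran(R')\) meets \(R'\), then \(j[S]\) meets \(j(R')\). As \(S\) and \(j[S]\) are in bijection, \(j(\zeta)=\|j(R')\|\leq\zeta\).

Now let \(\xi=\|R\|\) and \(C=C_Q\cap\xi\). Since \(Q\) and \(j(Q)\) are in bijection, \(j(C)=C_{j(Q)}\cap j(\xi)=C\). By Lemma \ref{lma:fixed}, \(\ot(C)<\lambda\), so \(\xi\in\mathcal X\).
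\end{proof}
\end{thm}

For the rest of the paper, \(\kappa\) denotes the least limit ordinal that is above \(\lambda\), above every element of \(\mathcal X\), and above some \(\tau\) as in Lemma \ref{lma:extendible}.

\section{The covering theorem}
For a set \(Y\), let \(\mathcal E(Y)\) be the set of maps \(k\rest Y\), where \(k:V_\alpha\to V_\alpha\) is elementary, \(\alpha\) is a limit ordinal, \(Y\in V_\alpha\), and \(k(Y)=Y\).

\begin{defn}
A set \(Y\) is \textit{self-coding} if it is ordinal definable, \(\lambda\leq^*Y\), \(Y^{<\omega}\leq^*Y\), and \(\mathcal E(Y)\leq^*Y\).
\end{defn}

If \(\epsilon\geq\lambda\) is even, then \(V_{\epsilon+1}\) is self-coding. This follows from Theorem \ref{thm:GS} and the fact that \(V_\epsilon\times V_\epsilon\) is in bijection with \(V_\epsilon\).

\begin{defn}
Suppose \(Y\) is self-coding and \(j:V_\beta\to V_\beta\) is a good embedding fixing \(Y\). A set \(x\in V_\beta\) is \textit{covered} (for \(j\) and \(Y\)) if \(x\in j(K)\) for some \(K\in V_\beta\) with \(K\leq^*Y\).
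\end{defn}

\begin{lma}\label{lma:covered}
In this situation, the following hold:
\begin{enumerate}[(1)]
\item \(j\rest Y\) and all elements of the range of \(j\) are covered.
\item Any element of \(V_\beta\) that is definable in \(V_\beta\) from covered parameters is covered.
\item If \(\eta\leq^*Y\) and \(j(\eta)=\eta\), then \(j\rest\eta\) is covered, and so is every subset of a finite product of copies of \(\eta\) and \(Y\).
\end{enumerate}
\begin{proof}
For (1), note that \(j\rest Y\in\mathcal E(Y)=j(\mathcal E(Y))\) and \(j(p)\in j(\{p\})\).

For (2), suppose \(x\in V_\xi\), where \(\xi<\beta\), is defined from \(x_1,\dots,x_m\), where \(x_i\in j(K_i)\) and \(K_i\leq^*Y\). Let \(K\) consist of the elements of \(V_\xi\) that the same formula defines from parameters in \(K_1\times\dots\times K_m\). Then \(K\leq^*Y^m\leq^*Y\) and \(x\in j(K)\).

For (3), let \(\varphi\) map \(Y\) onto \(\eta\). Then \(j\rest\eta\) is the increasing enumeration of \(j(\varphi)[j[Y]]\), so it is covered. If \(Z\) is a subset of a product as in the statement, then \(Z=j^{-1}[j(Z)]\) is definable from \(j(Z)\), \(j\rest\eta\), and \(j\rest Y\).
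\end{proof}
\end{lma}

\begin{thm}\label{thm:covering}
Suppose \(Y\) is self-coding, \(j\) is a good embedding fixing \(X\) and \(Y\), and \(j\rest X\) is covered. Then there is \(\xi\in\mathcal X\) such that
\[X\leq^*V_\xi\times Y\]
Moreover, \(\xi\) can be chosen so that \(\xi\leq\zeta\) whenever \(X\leq^*V_\zeta\).
\begin{proof}
Fix \(K\leq^*Y\) with \(j\rest X\in j(K)\). Discarding the other elements, we may assume that \(K\) consists of injections from \(X\) to \(X\). Let \(\sim\) be the least equivalence relation on \(X\) such that \(A\sim f(A)\) for all \(A\in X\) and \(f\in K\), and let \(Q=X/{\sim}\).

The relation \(j({\sim})\) is generated in the same way by \(j(K)\), and \(j(K)\) contains \(j\rest X\). So each \(A\in X\) is \(j({\sim})\)-equivalent to \(j(A)\), which means that its \(j({\sim})\)-class is \(j([A]_\sim)\). Therefore \(j(Q)=j[Q]\).

Let \(R=\{(q,A):A\in q\in Q\}\) and \(\xi=\|R\|\). By Theorem \ref{thm:collection}, \(\xi\in\mathcal X\). Since \(X\) meets \(R\), \(\xi\leq\zeta\) whenever \(X\leq^*V_\zeta\). Take \(S\subseteq X\) meeting \(R\) with \(S\leq^*V_\xi\). Every element of \(X\) is reached from an element of \(S\) by applying finitely many maps in \(K\) and their inverses. Hence
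\[X\leq^*S\times(2\times K)^{<\omega}\leq^*V_\xi\times Y\qedhere\]
\end{proof}
\end{thm}

\section{Ultrafilters on an ordinal}
To apply Theorem \ref{thm:covering} to \(P(\eta)\), we must describe the sequence \(\langle E^j_\alpha:\alpha<\eta\rangle\) in terms of covered sets. We show that the candidates for \(E^j_\alpha\) can be wellordered, and that a small family of subsets of \(\eta\) narrows them down to fewer than \(\lambda\).

\subsection{Wellordering the ultrafilters}
Let \(\tau\) be a limit ordinal, let \(\Pbd(\tau)\) be the set of its bounded subsets, and let \(F_\tau\) be the set of functions from \(\Pbd(\tau)\) to itself. For \(e\in F_\tau\), let \(\mathcal U(e,\eta)\) be the set of ultrafilters \(W\) on \(\eta\) with the following property: for all \(\rho<\tau\) and \(h:\eta\to\rho\), there is \(a<\tau\) such that for all \(b\subseteq\rho\),
\[h^{-1}[b]\in W\iff a\in e(b)\]
If \(k\) is an elementary embedding of a limit rank into itself that fixes \(\tau\) and \(\eta\), then
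\begin{equation}\label{eq:captured}
E^k_\alpha\in\mathcal U(k\rest\Pbd(\tau),\eta)\quad\text{for all }\alpha<\eta
\end{equation}
as one sees by taking \(a=k(h)(\alpha)\).

We say that \(\tau\) \textit{controls} \(\eta\) if there is a function \(w\) assigning to each \(e\in F_\tau\) a wellorder \(w(e)\) of \(\mathcal U(e,\eta)\). The following lemma adapts Kunen's argument for wellordering the \(\delta\)-complete measures on an ordinal when \(\delta\) is supercompact; see \cite{DGK}. The parameter \(e\) removes the need for completeness.

\begin{lma}\label{lma:control}
Suppose \(\beta>\tau,\eta\) is a limit ordinal and \(\pi:V_\beta\to V_\beta\) is elementary with \(\pi(\tau)\geq\aleph(P(P(\eta)))\). Then \(\tau\) controls \(\eta\).
\begin{proof}
Call two elements of \(\pi(\eta)\) equivalent if they belong to the same sets \(\pi(A)\) for \(A\subseteq\eta\). The equivalence classes are wellordered by their least elements and inject into \(P(P(\eta))\), so their order type \(\rho\) is less than \(\pi(\tau)\). Let \(h:\pi(\eta)\to\rho\) be the quotient map. For \(A\subseteq\eta\), put \(b_A=h[\pi(A)]\), so that \(\pi(A)=h^{-1}[b_A]\).

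Suppose \(W\in\mathcal U(e,\eta)\). By elementarity \(\pi(W)\in\mathcal U(\pi(e),\pi(\eta))\), so there is an ordinal \(a\) such that for all \(A\subseteq\eta\),
\[A\in W\iff\pi(A)\in\pi(W)\iff a\in\pi(e)(b_A)\]
Thus \(a\) and \(e\) determine \(W\). Let \(w(e)\) order \(\mathcal U(e,\eta)\) by the least such \(a\).
\end{proof}
\end{lma}

In particular, by Lemma \ref{lma:extendible}, \(\kappa\) controls every ordinal.

\subsection{Separating the ultrafilters}
The ideas in this subsection come from Goldberg's work on the Ketonen order \cite{Even,Measurable,Continuum}. We give proofs because our ultrafilters need not be \(\kappa\)-complete.

Let \(\mathcal C(\eta)\) be the set of ultrafilters \(W\) on \(\eta\) such that the ultrapower of every ordinal by \(W\) is wellordered. For such \(W\) and \(f:\eta\to\mathrm{Ord}\), we identify \([f]_W\) with an ordinal. If \(j:V_\beta\to V_\beta\) is good and fixes \(\eta\), then \(E^j_\alpha\in\mathcal C(\eta)\). Indeed, for \(\xi<\beta\) the map \([f]\mapsto j(f)(\alpha)\) embeds the ultrapower of \(\xi\) in \(j(\xi)\), and \(\beta\) is correct.

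Given \(D\in W\) and ultrafilters \(U_\alpha\) on \(\eta\) for \(\alpha\in D\), write
\[W\text{-}\lim U_\alpha=\{A\subseteq\eta:\{\alpha\in D:A\in U_\alpha\}\in W\}\]
The set \(\mathcal C(\eta)\) is closed under these limits, since \(f\mapsto[\alpha\mapsto[f]_{U_\alpha}]_W\) embeds the ultrapower by the limit in the ordinals. For \(U,W\in\mathcal C(\eta)\), put \(U<W\) if \(U=W\text{-}\lim U_\alpha\) for some \(U_\alpha\in\mathcal C(\eta)\) such that \(U_\alpha\) concentrates on \(\{\xi:\xi<\alpha\}\) for each \(\alpha\in D\).

\begin{lma}\label{lma:ketonen}
The relation \(<\) is wellfounded on \(\mathcal C(\eta)\).
\begin{proof}
For \(\delta\leq\eta\), let \(\mathcal C_\delta\) be the set of members of \(\mathcal C(\eta)\) that concentrate on \(\delta\). It is closed downwards under \(<\). We show by induction on \(\delta\) that \(\mathcal C_\delta\) lies in the wellfounded part of \(<\). Let \(r\) be the rank function on the wellfounded part, and fix \(W\in\mathcal C_\delta\).

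For \(U<W\), let \(o(U)\) be the least value of \([\alpha\mapsto r(U_\alpha)]_W\) over all witnesses \(\langle U_\alpha:\alpha\in D\rangle\) with \(D\subseteq\delta\). This is defined by the induction hypothesis. It suffices to show that \(U'<U<W\) implies \(U'<W\) and \(o(U')<o(U)\).

Let \(\langle U_\alpha:\alpha\in D\rangle\) attain \(o(U)\), and let \(\langle U'_\xi:\xi\in D'\rangle\) witness \(U'<U\). For \(W\)-almost all \(\alpha\) we have \(D'\in U_\alpha\), and we put \(U''_\alpha=U_\alpha\text{-}\lim U'_\xi\). Then \(U''_\alpha<U_\alpha\), so \(U''_\alpha\in\mathcal C_\alpha\) and \(r(U''_\alpha)<r(U_\alpha)\). Since \(U'=W\text{-}\lim U''_\alpha\), we are done.
\end{proof}
\end{lma}

\begin{lma}\label{lma:basis}
Suppose \(Y\) is self-coding and \(0<\eta\leq^*Y\). There is a family \(\mathcal B\subseteq P(\eta)\) with \(\mathcal B\leq^*Y\) such that for each \(W\in\mathcal C(\eta)\), the set of ultrafilters on \(\eta\) that include \(W\cap\mathcal B\) does not map onto \(\lambda\).
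\begin{proof}
Fix a surjection \(\varphi:Y\to\eta\) and let
\[\mathcal B=\{\varphi[\ran(x)]:x\in\mathcal E(Y)\}\]
Given \(W\in\mathcal C(\eta)\), let \(T\) be the set of ultrafilters on \(\eta\) that include \(W\cap\mathcal B\). Let \(k\) be a good embedding fixing \(Y\), \(\eta\), and the rank \(r(W)\) of \(W\) under \(<\).

We claim that \(k[\eta]\in k(W\cap\mathcal B)\). First, \(k[\eta]=k(\varphi)[\ran(k\rest Y)]\) belongs to \(k(\mathcal B)\). Second, \(W=k(W)\text{-}\lim E^k_\alpha\), and \(E^k_\alpha\) concentrates on \(\alpha\) whenever \(k(\alpha)>\alpha\). So if \(k(W)\) concentrated on ordinals moved by \(k\), we would have \(W<k(W)\). This is impossible because \(r(k(W))=k(r(W))=r(W)\). Thus \(k(W)\) concentrates on fixed points of \(k\), and \(k[\eta]\in k(W)\).

By the claim, every member of \(k(T)\) contains \(k[\eta]\). Suppose \(U\in k(T)\), and let \(U'=\{A\subseteq\eta:k(A)\in U\}\). Then \(U'\in T\), so \(k(U')\in k(T)\). The ultrafilters \(U\) and \(k(U')\) both contain \(k[\eta]\), and they agree on all sets of the form \(k(A)\). Every subset of \(\eta\) coincides on \(k[\eta]\) with such a set, so \(U=k(U')\). Hence \(k(T)=k[T]\).

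If \(g\) mapped \(T\) onto \(c=\crit(k)\), then \(k(g)\) would map \(k[T]\) onto \(k(c)\). But \(k(g)(k(U))=g(U)<c\) for all \(U\in T\). So \(T\) does not map onto \(c\), and therefore not onto \(\lambda\).
\end{proof}
\end{lma}

\section{The even levels}
\begin{prp}\label{prp:main}
Suppose \(Y\) is self-coding, \(\lambda\leq\eta\leq^*Y\), \(\tau\) controls \(\eta\), and \(F_\tau\leq^*Y\). If \(j\) is a good embedding fixing \(Y\), \(\eta\), and \(\tau\), then \(j\rest P(\eta)\) is covered.
\begin{proof}
Let \(w_0\) witness that \(\tau\) controls \(\eta\), and let \(b_0\) map \(Y\) onto a family as in Lemma \ref{lma:basis}. By correctness, we can take both in the domain of \(j\). Put \(w=j(w_0)\) and \(b=j(b_0)\). These are covered. By elementarity, \(w\) again witnesses that \(\tau\) controls \(\eta\), and \(\mathcal B=\ran(b)\) again satisfies Lemma \ref{lma:basis}.

Let \(e=j\rest\Pbd(\tau)\), which is covered since it belongs to \(F_\tau=j(F_\tau)\). For \(\alpha<\eta\), let
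\[T_\alpha=\{U\in\mathcal U(e,\eta):E^j_\alpha\cap\mathcal B\subseteq U\}\]
By \eqref{eq:captured}, \(E^j_\alpha\in T_\alpha\). Since \(E^j_\alpha\in\mathcal C(\eta)\), the order type of \(T_\alpha\) under \(w(e)\) is less than \(\lambda\). Let \(t(\alpha)<\lambda\) be the position of \(E^j_\alpha\) in this wellorder of \(T_\alpha\), and let
\[Z=\{(\alpha,y)\in\eta\times Y:b(y)\in E^j_\alpha\}\]
By Lemma \ref{lma:covered}(3), both \(t\subseteq\eta\times\eta\) and \(Z\) are covered.

From \(b\) and \(Z\) one defines \(\langle E^j_\alpha\cap\mathcal B:\alpha<\eta\rangle\). From this and \(e\) one defines \(\langle T_\alpha:\alpha<\eta\rangle\). Using \(w(e)\) and \(t\), one then defines \(\langle E^j_\alpha:\alpha<\eta\rangle\), and hence \(j\rest P(\eta)\). By Lemma \ref{lma:covered}(2), \(j\rest P(\eta)\) is covered.
\end{proof}
\end{prp}

\begin{thm}\label{thm:even}
Suppose \(\epsilon=\gamma+2m\), where \(\gamma\geq\lambda\) is a limit ordinal and \(m<\omega\). If \(\gamma\notin\mathcal Y\) and \(\epsilon+2\notin\mathcal X\), then \(P(\eta)\leq^*V_{\epsilon+1}\) for all \(\eta<\theta_{\epsilon+2}\). In particular, \(\theta_{\epsilon+2}\) is a strong limit cardinal. These hypotheses exclude at most \(\lambda\) of the even ordinals \(\epsilon\geq\lambda\).
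\begin{proof}
The last assertion follows from Lemma \ref{lma:X} and the fact that \(\ot(\mathcal Y)<\lambda\). For the first, let \(Y=V_{\epsilon+1}\) and \(\tau=\theta_\gamma\). We may assume \(\eta\geq\lambda\).

Each bounded subset of \(\tau\) is coded by a prewellorder of some \(V_\alpha\) with \(\alpha<\gamma\), together with a subset of \(V_\alpha\). Thus \(\Pbd(\tau)\leq^*V_\gamma\), and so \(F_\tau\leq^*V_{\gamma+1}\leq^*Y\).

Since \(\gamma\notin\mathcal Y\), there is an elementary \(\pi:V_\beta\to V_\beta\) with \(\beta=\theta_\beta>\gamma\) and \(\pi(\gamma)>\gamma\). Then \(\beta>\tau,\eta\) and \(\pi(\gamma)\geq\gamma+\omega\). As \(P(P(\eta))\) injects into \(V_{\epsilon+3}\),
\[\pi(\tau)=\theta_{\pi(\gamma)}\geq\theta_{\epsilon+4}\geq\aleph(P(P(\eta)))\]
By Lemma \ref{lma:control}, \(\tau\) controls \(\eta\).

Let \(j\) be a good embedding fixing \(Y\), \(\eta\), and \(\tau\). By Proposition \ref{prp:main} and Theorem \ref{thm:covering}, \(P(\eta)\leq^*V_\xi\times Y\) for some \(\xi\in\mathcal X\). Since \(P(\eta)\leq^*V_{\epsilon+2}\), we may take \(\xi\leq\epsilon+2\). But \(\epsilon+2\notin\mathcal X\), so \(\xi\leq\epsilon+1\) and \(P(\eta)\leq^*Y\times Y\leq^*Y\).
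\end{proof}
\end{thm}

When \(Y\) is large there are no exceptions.

\begin{cor}\label{cor:large}
Suppose \(Y\) is self-coding and \(V_{\kappa+1}\leq^*Y\). Let \(j\) be a good embedding fixing \(Y\).
\begin{enumerate}[(1)]
\item If \(j(X)=X\) and \(j\rest X\) is covered, then \(X\leq^*Y\).
\item If \(\lambda\leq\eta\leq^*Y\) and \(j(\eta)=\eta\), then \(j\rest P(\eta)\) is covered.
\end{enumerate}
Consequently \(P(\eta)\leq^*Y\) for every ordinal \(\eta\leq^*Y\).
\begin{proof}
Part (1) follows from Theorem \ref{thm:covering} since \(\mathcal X\subseteq\kappa\). For (2), apply Proposition \ref{prp:main} with \(\tau=\kappa\): the ordinal \(\kappa\) is definable and hence fixed by \(j\), it controls \(\eta\), and \(F_\kappa\subseteq V_{\kappa+1}\). The consequence follows by Lemma \ref{lma:good}.
\end{proof}
\end{cor}

\section{The Hartogs number of \(P(Y)\)}
To reach the power sets of ordinals we need more self-coding sets, and for these we need a bound on wellorderable families of ultrafilters. The results of this section were proved for \(Y=V_{\epsilon+1}\) in \cite{Continuum}. We adapt those arguments, using the covering theorem in place of the undefinability theorem and the inner models that appear there.

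Throughout the section, \(Y\) is self-coding, \(V_{\kappa+1}\leq^*Y\), and \(\nu=\aleph^*(Y)\). By Corollary \ref{cor:large}(1), \(j\rest\nu\) is not covered for any good embedding \(j\) fixing \(Y\).

\begin{lma}\label{lma:bounded}
If \(\langle f_i:i<\iota\rangle\) is a wellordered sequence of partial functions from \(Y\) to the ordinals, then \(\sup_{i<\iota}\ot(\ran(f_i))<\nu\).
\begin{proof}
Suppose not. Collapsing and truncating the first suitable \(f_i\), we obtain a sequence \(\vec\varphi=\langle\varphi_\alpha:\alpha<\nu\rangle\) in which \(\varphi_\alpha\) is a partial surjection from \(Y\) onto \(\alpha\). Since \(\omega\times Y\leq^*Y\), it follows that \(\nu\) has uncountable cofinality.

Let \(j\) be a good embedding fixing \(Y\), and let \(\vec\psi=j(\vec\varphi)\). For each \(\alpha<\nu\), \(\psi_{j(\alpha)}[j[Y]]=j[\alpha]\). So \(C=j[\nu]\) is an \(\omega\)-closed unbounded subset of \(\nu\) such that
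\[C\cap\xi=\psi_\xi[j[Y]]\quad\text{for all }\xi\in C\]
Any two such sets have unbounded intersection and agree below each common element, so they are equal. Thus \(j[\nu]\) is definable from \(\vec\psi\) and \(j\rest Y\). Hence \(j\rest\nu\) is covered, a contradiction.
\end{proof}
\end{lma}

\begin{thm}\label{thm:hartogs}
There is no \(\nu\)-sequence of distinct subsets of \(Y\).
\begin{proof}
Suppose \(\langle A_\alpha:\alpha<\nu\rangle\) is one. Let \(j\) be a good embedding fixing \(Y\), and let \(\langle A'_\alpha:\alpha<\nu\rangle\) be the image of the sequence under \(j\). For \(\xi<\nu\), let
\[I_\xi=\{\alpha<\nu:A_\alpha=x^{-1}[A'_\xi]\text{ for some }x\in\mathcal E(Y)\}\]
Since \(A'_\xi=(j\rest Y)^{-1}[j(A'_\xi)]\), we have \(\xi\in j(I_\xi)\).

A single surjection from \(Y\) onto \(\mathcal E(Y)\) yields partial surjections from \(Y\) onto all the sets \(I_\xi\). By Lemma \ref{lma:bounded}, there is \(\rho\) with \(\lambda\leq\rho<\nu\) and \(\ot(I_\xi)\leq\rho\) for all \(\xi\). We may assume \(j(\rho)=\rho\). For if \(\varphi\) maps \(Y\) onto \(\rho\), then the maps \(j^m(\varphi)\) show that \(\sup_{m<\omega}j^m(\rho)\leq^*\omega\times Y\), and this supremum is fixed by \(j\).

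It follows that every \(\xi<\nu\) has the form \(j(h)(a)\) for some \(h:\rho\to\nu\) and \(a<\rho\). If \(\xi<j(\alpha)\), we can arrange that \(h:\rho\to\alpha\). So for \(0<\alpha<\nu\), the ordinal \(j(\alpha)\) is the length of the following prewellorder on the pairs \((h,a)\) with \(h:\rho\to\alpha\) and \(a<\rho\):
\[(h,a)\preceq(h',a')\iff(a,a')\in j(\{(u,v)\in\rho\times\rho:h(u)\leq h'(v)\})\]
Using a definable bijection between \(\rho\times\rho\) and \(\rho\), this defines \(j\rest\nu\) from \(\nu\) and \(j\rest P(\rho)\). The latter is covered by Corollary \ref{cor:large}(2), so \(j\rest\nu\) is covered, a contradiction.
\end{proof}
\end{thm}

\section{The power sets of ordinals}
For \(\delta\geq\kappa\), let \(Y_\delta=P(\delta)\times V_{\kappa+1}\). This set is ordinal definable, it maps onto \(\lambda\), and \(Y_\delta^{<\omega}\leq^*Y_\delta\).

\begin{lma}\label{lma:Ydelta}
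For every \(\delta\geq\kappa\), there is a self-coding set \(Y\equiv^*Y_\delta\).
\begin{proof}
We use induction on \(\delta\). For \(\delta=\kappa\), take \(Y=V_{\kappa+1}\). Suppose \(\delta>\kappa\). By the induction hypothesis, Corollary \ref{cor:large}, and Theorem \ref{thm:hartogs}, the following hold whenever \(\kappa\leq\gamma<\delta\):
\begin{enumerate}[(a)]
\item If \(\eta\leq^*Y_\gamma\), then \(P(\eta)\leq^*Y_\gamma\).
\item Every wellorder of a subset of \(P(Y_\gamma)\) has length less than \(\aleph^*(Y_\gamma)\).
\end{enumerate}
If \(\delta\leq^*Y_\gamma\) for some such \(\gamma\), then \(Y_\delta\equiv^*Y_\gamma\) by (a), and we are done. So assume that \(\aleph^*(Y_\gamma)\leq\delta\) for all such \(\gamma\). Then \(\delta\) is a limit ordinal. We show that \(\mathcal E(Y_\delta)\leq^*Y_\delta\), so that \(Y_\delta\) is itself self-coding.

Let \(w\) witness that \(\kappa\) controls \(\delta\). Suppose \(k\) is an elementary embedding of a limit rank into itself with \(k(Y_\delta)=Y_\delta\). Then \(k\) fixes \(\kappa\) and \(\delta\). Let \(e=k\rest\Pbd(\kappa)\). For \(\alpha<\delta\), the ultrafilter \(E^k_\alpha\) on \(\delta\) belongs to \(\mathcal U(e,\delta)\) and concentrates on \(\gamma=\max(\kappa,\alpha+1)\). The members of \(\mathcal U(e,\delta)\) that concentrate on \(\gamma\) inject into \(P(P(\gamma))\), and hence into \(P(Y_\gamma)\). By (b), their order type under \(w(e)\) is less than \(\delta\). Let \(s(\alpha)<\delta\) be the position of \(E^k_\alpha\) among them.

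Now \(k\rest V_\kappa\) determines both \(e\) and \(k\rest V_{\kappa+1}\), while \(e\) and \(s\) determine \(k\rest P(\delta)\). So the pair \((s,k\rest V_\kappa)\) determines \(k\rest Y_\delta\). Hence
\[\mathcal E(Y_\delta)\leq^*P(\delta\times\delta)\times V_{\kappa+1}\leq^*Y_\delta\qedhere\]
\end{proof}
\end{lma}

\begin{thm}\label{thm:ordinals}
If \(\delta\geq\aleph(V_{\kappa+2})\) and \(\eta\leq^*P(\delta)\), then \(P(\eta)\leq^*P(\delta)\).
\begin{proof}
By Lemma \ref{lma:Ydelta} and Corollary \ref{cor:large}, there is a surjection
\[F:P(\delta)\times V_{\kappa+1}\to P(\eta)\]
It remains to remove the second factor. For \(a\subseteq\delta\), call two elements of \(\eta\) equivalent if they belong to the same sets \(F(a,x)\) for \(x\in V_{\kappa+1}\). The classes are wellordered by their least elements and inject into \(V_{\kappa+2}\), so their order type is less than \(\delta\). Let \(h_a:\eta\to\delta\) send each ordinal to the position of its class. Each \(F(a,x)\) is a union of classes, and so equals \(h_a^{-1}[b]\) for some \(b\subseteq\delta\). Therefore \((a,b)\mapsto h_a^{-1}[b]\) maps \(P(\delta)\times P(\delta)\) onto \(P(\eta)\).
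\end{proof}
\end{thm}

\begin{cor}
Suppose \(\aleph(V_{\kappa+2})\leq\delta\leq\eta\). Then \(\aleph^*(P(\delta))\) is the least strong limit cardinal above \(\delta\), and \(P(\eta)\leq^*P(\delta)\) if and only if there is no strong limit cardinal in \((\delta,\eta]\).
\begin{proof}
Let \(\nu=\aleph^*(P(\delta))\). By Theorem \ref{thm:ordinals}, \(P(\gamma)\leq^*P(\delta)\) if and only if \(\gamma<\nu\). It follows that \(\nu\) is a strong limit. No cardinal between \(\delta\) and \(\nu\) is a strong limit, since \(P(\delta)\) maps onto it.
\end{proof}
\end{cor}

\section{The coding lemma}\label{section:coding}
Fix an even ordinal \(\epsilon\geq\lambda\) with \(\epsilon+2\notin\mathcal X\), and let \(Y=V_{\epsilon+1}\). A set \(Z\subseteq\eta\times Y\) is \textit{cofinal} if its projection to \(\eta\) is cofinal in \(\eta\). The following is the weak coding lemma, which was previously known under forms of dependent choice or in inner models that satisfy them \cite{SEM2,Even,Continuum}. The proof compares choice problems by their solutions, in the manner of Muchnik reducibility.

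\begin{thm}\label{thm:weak}
For each \(\eta<\theta_{\epsilon+2}\), there is \(\Gamma\leq^*Y\) such that every cofinal \(Z\subseteq\eta\times Y\) has a cofinal subset in \(\Gamma\).
\begin{proof}
Let \(j\) be a good embedding fixing \(Y\) and \(\eta\). Put \(D=\eta\times Y\) and \(J=j\rest D\). By Lemma \ref{lma:covered}(3), the set \(J\subseteq D\times D\) is covered both for \(j\) and for \(j\circ j\). So there is a set \(K\leq^*Y\) of functions from \(D\) to \(D\) with
\[J\in j(K)\cap j(j(K))\]
For \(S\subseteq D\), let \(\mathrm{cl}(S)\) be the closure of \(\{S\}\) under images and preimages by members of \(K\). For cofinal \(Z\), let
\[d(Z)=\{S\subseteq D:\mathrm{cl}(S)\text{ contains a cofinal subset of }Z\}\]
Let \(Q\) be the range of \(d\). The function \(d'=j(d)\) is defined in the same way from \(j(K)\).

We claim that \(d'(Z)=d'(j(Z))\) for every cofinal \(Z\). If \(S\subseteq Z\) is cofinal, then \(J[S]\) is a cofinal subset of \(j(Z)\). Since \(J\in j(K)\), this gives \(d'(Z)\subseteq d'(j(Z))\). Conversely, suppose \(S\subseteq j(Z)\) is cofinal. Then there is \(x\in j(j(K))\), namely \(J\), such that \(x^{-1}[j(S)]\) is a cofinal subset of \(j(Z)\). By elementarity, there is \(x\in j(K)\) such that \(x^{-1}[S]\) is a cofinal subset of \(Z\). This gives the reverse inclusion.

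Since \(d'(j(Z))=j(d(Z))\), the claim shows that \(j(Q)=j[Q]\). Let \(R=\{(q,S):S\in q\in Q\}\). Its domain is \(Q\) because \(Z\in d(Z)\). We have \(\|R\|\in\mathcal X\) by Theorem \ref{thm:collection}, and \(\|R\|\leq\epsilon+2\) because \(P(D)\leq^*V_{\epsilon+2}\). So some \(\mathcal S\subseteq P(D)\) with \(\mathcal S\leq^*Y\) meets \(R\). Take \(\Gamma=\bigcup_{S\in\mathcal S}\mathrm{cl}(S)\).
\end{proof}
\end{thm}

Woodin's induction \cite{SEM2}, as presented in \cite{Continuum}, now reduces the full coding lemma to collection for wellordered families.

\begin{cor}\label{cor:coding}
Suppose \(\eta<\theta_{\epsilon+2}\) and every relation \(R\subseteq\eta\times V_{\epsilon+2}\) is met by some \(S\leq^*Y\). Then there is \(\Gamma\leq^*Y\) such that every \(Z\subseteq\eta\times Y\) has a subset in \(\Gamma\) with the same projection to \(\eta\).
\begin{proof}
We prove the conclusion for each \(\delta\leq\eta\) by induction. At successor steps one adds at most one point to each set in \(\Gamma\). Suppose \(\delta\) is a limit. Functions from \(Y\) to \(P(\delta\times Y)\) are coded by elements of \(V_{\epsilon+2}\). So the induction hypothesis and the collection hypothesis give a single \(b:Y\to P(\delta\times Y)\) whose range witnesses the conclusion for every \(\gamma<\delta\).

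Given \(Z\subseteq\delta\times Y\), let \(Z'\) be the set of \((\gamma,y)\in\delta\times Y\) such that \(b(y)\) is a subset of \(Z\) with the same projection as \(Z\cap(\gamma\times Y)\). Then \(Z'\) is cofinal, so it has a cofinal subset \(S\) in the family given by Theorem \ref{thm:weak} for \(\delta\). The set \(\bigcup_{(\gamma,y)\in S}b(y)\) is a subset of \(Z\) with the same projection. As \(S\) ranges over that family, these unions form the required \(\Gamma\).
\end{proof}
\end{cor}

\section{Questions}
We continue to assume that there is a rank Berkeley cardinal. The exceptional levels in Theorem \ref{thm:even} are few, but we cannot show that there are none. In particular, Goldberg's question whether \(\theta_{\lambda+2}\) is a strong limit cardinal is not settled here.

\begin{qst}
Is \(P(\eta)\leq^*V_{\lambda+1}\) for every \(\eta<\theta_{\lambda+2}\)?
\end{qst}

By Corollary \ref{cor:coding}, a positive answer to the next question would give the full coding lemma at all large even levels.

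\begin{qst}
Suppose \(\epsilon\) is a sufficiently large even ordinal and \(\eta<\theta_{\epsilon+2}\). Is every \(R\subseteq\eta\times V_{\epsilon+2}\) met by a surjective image of \(V_{\epsilon+1}\)? Is \(\theta_{\epsilon+2}\) at least regular?
\end{qst}

The sets \(P(\theta_\epsilon)\) and \(V_{\epsilon+1}\) obey the same law, but we do not know whether they map onto the same ordinals. The following is a form of another question from \cite{Continuum}.

\begin{qst}
For sufficiently large even \(\epsilon\), is \(\theta_{\epsilon+2}\) the least strong limit cardinal above \(\theta_\epsilon\)?
\end{qst}

\end{document}
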